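# Recovery of white-in-time potentials in wave equations from a single realization of the boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a wave equation whose potential is a random distribution that is white in time, and show that one realization of the Dirichlet to Neumann map determines the realization of the potential. In dimension $n\ge2$ this holds on every compact manifold with injective geodesic ray transform, under the condition on the noise that is used to solve the direct problem. In particular, it holds for the hyperbolic Anderson model under Dalang's condition. In dimension one we recover space-time white noise from measurements at one endpoint, in the optimal region. The first proof combines weak limits of geometric optics solutions with the inversion of the light ray transform. The second uses the quadratic variation of the data.

## 1. Introduction

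Fix $T>0$ and a smooth compact connected Riemannian manifold $(M,g)$ of dimension $n\ge2$ with nonempty boundary. We write $\Box=\partial_t^2-\Delta_g$. The brackets $\langle\cdot,\cdot\rangle$ denote bilinear integral pairings, $\|\cdot\|$ is the norm of $L^2(M)$, and $\mathcal H$ is the dual of $H^1(M)$.

Let $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ be a filtered probability space satisfying the usual conditions, and let $\beta_1,\beta_2,\dots$ be independent $(\mathcal F_t)$-Brownian motions. We consider potentials
$$V=q(t,x)+\sum_k\sigma_k(t,x)\,\dot\beta_k(t).\tag{1.1}$$
Here $q,\sigma_1,\sigma_2,\dots$ are real predictable random fields that vanish for $t\notin[0,T]$. Each of them is bounded, with no uniformity in $k$. We assume that, for some constant $K$ and all $(t,\omega)$,
$$\sum_k\|\sigma_k(t,\cdot)\,w\|_{\mathcal H}^2\le K\|w\|^2,\qquad w\in L^2(M).\tag{1.2}$$
Taking $w=1$ shows that
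$$Z(t)=\int_0^tq\,ds+\sum_k\int_0^t\sigma_k\,d\beta_k$$
is a continuous $\mathcal H$-valued process. Thus $V=\partial_tZ$ is a random distribution. Its action on a function $\psi$ is
$$V(\psi)=\int_0^T\langle q,\psi\rangle\,dt+\sum_k\int_0^T\langle\sigma_k,\psi\rangle\,d\beta_k .$$

For $f\in C_c^\infty(\mathbb R\times\partial M)$ we consider the problem
$$\begin{cases}\Box u+Vu=0&\text{in }\mathbb R\times M,\\ u=f&\text{on }\mathbb R\times\partial M,\\ u=0&\text{for }t\ll0,\end{cases}\tag{1.3}$$
where the product is understood in the Itô sense. The Dirichlet to Neumann (DN) map is $\Lambda_Vf=\partial_\nu u|_{\mathbb R\times\partial M}$. More precisely, the data are the random variables $\langle\Lambda_Vf,h\rangle$ constructed in Section 2. We ask whether their values at a sample point $\omega$ determine the distribution $V(\omega)$. Neither the law of $V$ nor the Brownian paths are given.

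### 1.1. Main results

Let $U\subset M$ and $\Gamma\subset\partial M$ be relatively open. For a strictly inward unit vector $z$ based on $\partial M$, let $\gamma_z$ be the geodesic with initial velocity $z$, and let $\ell(z)$ be its first return time to $\partial M$. Let $\mathcal G$ be the set of $z$ such that

- $\ell(z)<\infty$ and the return is transversal;
- $\gamma_z([0,\ell(z)])\subset U$, with both endpoints in $\Gamma$.

This set is open. We call $(U,\Gamma)$ *admissible* if the only $G\in L^2(U)$ whose integral over $\gamma_z$ vanishes for almost every $z\in\mathcal G$ is $G=0$.

The pair $(M,\partial M)$ is admissible when $M$ is simple [PSU, SU]. It is also admissible when $M$ is the closure of a smooth bounded Euclidean domain, because almost every line meets the boundary transversally. If $n\ge3$ and $\partial M$ is strictly convex at a point of $\Gamma$, then $(U,\Gamma)$ is admissible for a suitable neighborhood $U$ of that point [UV].

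**Theorem 1.1.** *Let $(U,\Gamma)$ be admissible.*

*(i) Let $V$ satisfy (1.1)–(1.2). For every $\psi\in L^2((0,T)\times U)$, the variable $V(\psi)$ lies in the closed linear span in $L^2(\Omega)$ of*
$$\langle(\Lambda_V-\Lambda_0)f,h\rangle,\qquad f,h\in C_c^\infty(\mathbb R\times\Gamma).$$

*(ii) Let $V_1,V_2$ be two such potentials on one probability space, each with its own filtration and Brownian motions. Let $A\in\mathcal F$ be any event such that, for all $f,h\in C_c^\infty(\mathbb R\times\Gamma)$,*
$$\langle\Lambda_{V_1}f,h\rangle=\langle\Lambda_{V_2}f,h\rangle\quad\text{almost surely on }A.$$
*Then $V_1=V_2$ in $(0,T)\times U$, almost surely on $A$.*

*If $\ell<D$ on $\mathcal G$, it suffices to use $f,h$ supported in $(-D,T+D)\times\Gamma$.*

The main example is the centered Gaussian noise $\dot W$ on $(0,T)\times\mathbb R^n$ with
$$\mathbb E|W(\psi)|^2=\int_0^T\!\!\int_{\mathbb R^n}|\widehat\psi(t,\xi)|^2\,\mu(d\xi)\,dt .$$
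Here $\mu$ is a symmetric tempered measure whose Fourier transform, the spatial covariance, is a nonnegative measure. The equation $\Box u+\dot Wu=0$ is the hyperbolic Anderson model. It is solved under Dalang's condition
$$\int_{\mathbb R^n}\frac{\mu(d\xi)}{1+|\xi|^2}<\infty.\tag{1.4}$$
When (1.4) fails, even $\Box u=\dot W$ has no function-valued solution [Da, Pe].

**Corollary 1.2.** *Let $M\subset\mathbb R^n$, $n\ge2$, be the closure of a smooth bounded domain, and assume (1.4). Then $\Lambda_{\dot W}$ and the restriction of $\dot W$ to $(0,T)\times M$ generate the same $\sigma$-algebra, up to null sets.*

One can also pass from the potential to the coefficients in (1.1).

**Corollary 1.3.** *In Theorem 1.1(ii), for every real $\phi\in L^2(U)$,*
$$\sum_k\langle\sigma_{1,k},\phi\rangle^2=\sum_k\langle\sigma_{2,k},\phi\rangle^2\quad\text{a.e. on }A\times(0,T).$$
*If the two potentials share their filtration and Brownian motions, then $q_1=q_2$ and $\sigma_{1,k}=\sigma_{2,k}$ for all $k$, almost everywhere on $A\times(0,T)\times U$.*

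Space-time white noise satisfies (1.4) only for $n=1$. In that dimension the light ray transform is not injective, and a separate argument is needed. Consider (1.3) on the half-line $x>0$, and set
$$\triangle=\{(t,x):0<x<\min(t,T-t)\}.$$

**Theorem 1.4.** *Let $V=q+\sigma\dot W$, where $\dot W$ is space-time white noise, $q\in L^\infty(\triangle)$ is real, and $\sigma\in C(\overline\triangle)$ is positive, with $q$ and $\sigma$ deterministic. Then the two families*
$$\{\langle\Lambda_Vf,h\rangle: f,h\in C_c^\infty(0,T)\}\quad\text{and}\quad\{V(\psi):\psi\in L^2(\triangle)\}$$
*generate the same $\sigma$-algebra, up to null sets. If the data of two such potentials agree on an event, then the potentials agree in $\triangle$ almost surely on that event.*

The region is optimal, since these data do not depend on the potential outside $\triangle$.

The proof of Theorem 1.1 uses the light ray transform
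$$\mathcal LF(s,z)=\int_0^{\ell(z)}F(s+r,\gamma_z(r))\,dr,\qquad(s,z)\in\mathbb R\times\mathcal G,$$
where $F$ is extended by zero in time.

**Proposition 1.5.** *Let $(U,\Gamma)$ be admissible and $F\in L^2((0,T)\times U)$. If $\mathcal LF=0$ almost everywhere, then $F=0$.*

This inversion is due to Feizmohammadi, Ilmavirta, Kian and Oksanen [FIKO] for regular functions, and to Feizmohammadi and Kian [FK] for $L^1(0,T;L^2(M))$ on simple manifolds. Section 5 repeats their argument in our setting.

### 1.2. Previous literature

The recovery of time-dependent potentials through the light ray transform goes back to Stefanov [St] and to Ramm and Sjöstrand [RS]. It was extended to manifolds in [KO, FIKO]. A different method, based on unique continuation, was introduced in [AFO]. For the one-dimensional problem see Nizhnik [Ni].

The results closest to ours concern rough coefficients. Hu and Kian [HK] recovered unbounded time-dependent potentials in Euclidean domains. Feizmohammadi and Kian [FK] treated non-smooth first and zeroth order terms on simple manifolds. Unbounded coefficients in semilinear equations were considered recently in [SW]. In all of these works the unknown coefficient is a function.

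For stochastic wave equations, Carleman estimates have been used to determine sources and initial states [LZ1]. The survey [LZ2] describes this theory and its open problems. For time-independent random potentials, [LPS, CHL] recover the local strength of the covariance from one realization of scattering data. We know of no earlier result that recovers the realization of a potential that is white in time, in any dimension.

### 1.3. Comments about our results

Condition (1.2) is the usual Hilbert–Schmidt condition for solving (1.3) in $L^2\times H^{-1}$, except that $\mathcal H$ replaces $H^{-1}(M)$. It allows very rough potentials. For example, the covariances $|x|^{-\alpha}$ with $0<\alpha<2$ satisfy (1.4). The corresponding noises are self-similar of order $-(1+\alpha)/2$, which can be arbitrarily close to $-3/2$.

In [HK, FK], the remainder of a geometric optics solution is shown to tend to zero in norm. Condition (1.2) contains no compactness from which to deduce this. We prove instead that the contribution of the remainder to the data tends to zero weakly in $L^2(\Omega)$. This is enough for a statement about a single realization. Indeed, the closed span of the data is weakly closed, and multiplication by the indicator of an event is weakly continuous.

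In dimension one we borrow from the boundary control method [Be] the idea of computing projections from a Gram matrix of waves. Here that matrix is the derivative of the quadratic covariation of the data. The completeness of the waves is proved using random boundary controls adapted to a null foliation.

Two restrictions remain. Theorem 1.1 uses measurements that begin before the noise is switched on and end after it is switched off. Theorem 1.4 does not cover spatially correlated noise in one dimension.

### 1.4. Outline of the paper

Section 2 treats the direct problem, the DN map and Dalang's condition. Section 3 constructs the high-frequency solutions and estimates the remainders. Section 4 proves Theorem 1.1 and its corollaries. Proposition 1.5 is proved in Section 5, and Theorem 1.4 in Section 6.

## 2. Preliminaries

We use standard facts about stochastic integration in Hilbert spaces, including the Itô isometry and the stochastic Fubini theorem for square integrable integrands [DZ, Chapter 4].

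### 2.1. Direct problem

Let $\mathbb L$ be the closed subspace of predictable elements of $L^2(\Omega\times(0,T)\times M)$. Since $\langle\sigma_k,w\rangle=\langle\sigma_kw,1\rangle$, condition (1.2) gives
$$\sum_k|\langle\sigma_k,w\rangle|^2\le K\operatorname{Vol}(M)\,\|w\|^2 .$$
By the Itô isometry,
$$V:\mathbb L\to L^2(\Omega)\ \text{ is bounded, and hence weakly continuous.}\tag{2.1}$$

Let $S(t)=\sin(t\sqrt{-\Delta_D})/\sqrt{-\Delta_D}$, where $\Delta_D$ is the Dirichlet Laplacian. Uniformly in $t$, this operator is bounded as a map
$$S(t):H^{-1}(M)\to L^2(M),\qquad S(t):L^2(M)\to H_0^1(M).\tag{2.2}$$
Let $u^0$ be the smooth solution of (1.3) with $V=0$. A solution of (1.3) is a predictable process $u=u^0+R$ such that $\mathbb E\|u(t)\|^2$ is locally bounded, $R(t)=0$ for $t\le0$, and, for $t>0$,
$$R(t)=-\int_0^tS(t-s)(qu)(s)\,ds-\sum_k\int_0^tS(t-s)(\sigma_ku)(s)\,d\beta_k(s).\tag{2.3}$$

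**Lemma 2.1.** *Problem (1.3) has a unique solution. For every $T'\ge T$,*
$$\sup_{0\le t\le T'}\mathbb E\big(\|u(t)\|^2+\|R(t)\|^2\big)\le C\sup_{0\le t\le T'}\|u^0(t)\|^2.\tag{2.4}$$
*If $F\in C([0,T'];L^2(M))$ is deterministic and $y(s)=\int_s^{T'}S(t-s)F(t)\,dt$, then*
$$\int_0^{T'}\langle R,F\rangle\,dt=-\int_0^T\langle qu,y\rangle\,ds-\sum_k\int_0^T\langle\sigma_ku,y\rangle\,d\beta_k.\tag{2.5}$$

*Proof.* Write $\mathcal Ku$ for the right side of (2.3). By (1.2), (2.2) and the Itô isometry,
$$\mathbb E\|\mathcal Ku(t)\|^2\le C\int_0^t\mathbb E\|u(s)\|^2\,ds .$$
Hence $\mathbb E\|\mathcal K^mu(t)\|^2\le (CT')^m(m!)^{-1}\sup_s\mathbb E\|u(s)\|^2$. The Neumann series gives existence, uniqueness and (2.4).

For (2.5), pair (2.3) with $F(t)$, use the symmetry of $S$, and exchange the integrals. The exchange is allowed because
$$\sum_k|\langle\sigma_ku(s),S(t-s)F(t)\rangle|^2\le C\|u(s)\|^2\|F(t)\|^2.\qquad\square$$

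### 2.2. Dirichlet to Neumann map

Given $h\in C_c^\infty(\mathbb R\times\partial M)$, choose $v\in C_c^\infty(\mathbb R\times M)$ with boundary value $h$. We define
$$\langle(\Lambda_V-\Lambda_0)f,h\rangle=\int_{\mathbb R}\langle R,\Box v\rangle\,dt+V(uv).\tag{2.6}$$
For a smooth potential this is Green's formula for $R$, which satisfies $\Box R=-Vu$ and vanishes on the boundary.

The right side of (2.6) lies in $L^2(\Omega)$ by (2.1) and (2.4). It does not depend on the extension $v$. Indeed, suppose that $v$ has zero boundary value, and apply (2.5) with $F=\Box v$ and $T'$ large. Duhamel's formula gives $y=v$, so the two terms in (2.6) cancel.

### 2.3. Spatially homogeneous noise

**Lemma 2.2.** *In the setting of Corollary 1.2, the restriction of $\dot W$ to $(0,T)\times M$ has the form (1.1) and satisfies (1.2).*

*Proof.* Consider the real Hilbert space of functions $\epsilon\in L^2(\mu)$ with $\epsilon(-\xi)=\overline{\epsilon(\xi)}$. Choose an orthonormal basis $(\epsilon_k)$ whose elements have bounded support. The functions
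$$\sigma_k(x)=\int e^{ix\cdot\xi}\epsilon_k(\xi)\,\mu(d\xi)$$
are real and bounded. The expansion of the noise in this basis is $\dot W=\sum_k\sigma_k\dot\beta_k$, with independent Brownian motions $\beta_k$; see [DQ].

Extend $w\in L^2(M)$ by zero. Bessel's inequality gives
$$\sum_k|\widehat{\sigma_kw}(\eta)|^2\le\int|\widehat w(\eta-\xi)|^2\,\mu(d\xi).$$
Using a bounded extension operator $H^1(M)\to H^1(\mathbb R^n)$, we obtain
$$\sum_k\|\sigma_kw\|_{\mathcal H}^2\le C\sum_k\|\sigma_kw\|_{H^{-1}(\mathbb R^n)}^2\le C\|w\|^2\,\sup_\eta\int\frac{\mu(d\xi)}{1+|\xi+\eta|^2}.$$

It remains to recall why the supremum is attained at $\eta=0$. For $s>0$, the function $\eta\mapsto\int e^{-s|\xi+\eta|^2}\mu(d\xi)$ is the Fourier transform of a finite nonnegative measure, namely a Gaussian times the spatial covariance. It is therefore largest at $\eta=0$. Multiply by $e^{-s}$, integrate over $s>0$, and apply (1.4). $\square$

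## 3. Geometric optics

### 3.1. Construction of the solutions

We do not exclude conjugate points, so individual high-frequency waves need not be uniformly bounded. We use a family of waves whose average intensity is bounded, as in proofs of quantum ergodicity [CdV].

Embed $M$ isometrically in a closed $n$-dimensional manifold $N$. Identify $S^*N$ with $SN$. Let $\pi:SN\to N$ be the projection and $\Phi_t$ the geodesic flow. Put $P=\sqrt{-\Delta_N}$, and choose an orthonormal eigenbasis with $Pe_j=\lambda_je_j$ and $\lambda_j$ nondecreasing. We write $\operatorname{Av}_\lambda$ for the arithmetic mean over the indices with $\lambda_j\le\lambda$.

We use three classical facts [So, CdV].

- **Weyl's law.** The number of $j$ with $\lambda_j\le\lambda$ is asymptotic to a positive multiple of $\lambda^n$.
- **The local Weyl law.** If $Q$ is a classical pseudodifferential operator of order zero, then $\operatorname{Av}_\lambda(Qe_j,e_j)_{L^2(N)}$ converges to the mean of its principal symbol over $SN$.
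- **Egorov's theorem.** If $B$ is such an operator, with principal symbol $b$, then $B_t=e^{-itP}Be^{itP}$ is a smooth family of such operators. Its principal symbol is $b\circ\Phi_{-t}$, and its microsupport is the image under $\Phi_t$ of that of $B$.

Fix $(s_0,z_0)\in\mathbb R\times\mathcal G$. The map $(s,z)\mapsto\Phi_{-s}z$ is a diffeomorphism near $(s_0,z_0)$. It pulls the Liouville measure back to $ds\,dm(z)$, where $dm$ is $|g(z,\nu)|$ times the natural measure on $SM|_{\partial M}$.

By transversality at the endpoints, we can choose a small compact neighborhood $\mathcal O$ of $(s_0,z_0)$ and a bounded open interval $J$ with the following property. For all $(s,z)\in\mathcal O$,
$$\{t\in J:\pi\Phi_{t-s}z\in M\}=[s,s+\ell(z)].\tag{3.1}$$
The set
$$E=\{(s+r,\gamma_z(r)):(s,z)\in\mathcal O,\ 0\le r\le\ell(z)\}$$
is compact. Choose a real $\theta\in C_c^\infty(J\times U)$ that equals one near $E$ and whose boundary value is supported in $J\times\Gamma$.

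Let $\alpha\in C_c^\infty(\operatorname{int}\mathcal O)$. Choose $B$ microsupported in the image of $\mathcal O$, with principal symbol given there by $b(\Phi_{-s}z)=\alpha(s,z)$. Set
$$w_j(t)=e^{-itP}Be_j=e^{-it\lambda_j}B_te_j,\qquad v_j=\theta\,w_j|_{\mathbb R\times M}.$$

**Lemma 3.1.** *These functions have the following properties.*

*(a) Uniformly in $t$, $\|v_j(t)\|\le C$ and $\|v_j(t)\|_{H^{-1}(M)}\le C(1+\lambda_j)^{-1}$.*

*(b) $\Box v_j\to0$ uniformly on $\mathbb R\times M$.*

*(c) $\operatorname{Av}_\lambda|v_j(t,x)|^2\le C$ for all $(t,x)$ and all $\lambda\ge1$.*

*(d) As $\lambda\to\infty$, $\operatorname{Av}_\lambda|v_j|^2$ converges weakly in $L^2((0,T)\times U)$ to a function $\varphi_\alpha$. For every $F\in L^2((0,T)\times U)$,*
$$\int_0^T\langle\varphi_\alpha,F\rangle\,dt=\frac1{\operatorname{Vol}(SN)}\int_{\mathcal O}|\alpha|^2\,\mathcal LF\,ds\,dm.\tag{3.2}$$

*Proof.* (a) The operators $e^{-itP}B$ are bounded on every $H^r(N)$, uniformly in $t$. Apply this with $r=0$ and $r=-1$.

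(b) Since $\Box w_j=0$, we have $\Box v_j=[\Box,\theta]w_j$. By (3.1), the support of $d\theta$ is disjoint from the projection of the microsupport of the family $B_t$. Hence $w_j$ and its derivatives are $O(\lambda_j^{-\infty})$ there.

(c) Let $w=\sum_{\lambda_j\le\lambda}c_jw_j(t)$ with $\sum|c_j|^2=1$. The Gagliardo–Nirenberg inequality gives
$$\|w\|_{L^\infty(N)}^2\le C\|w\|_{L^2(N)}\|w\|_{H^n(N)}\le C\lambda^n .$$
Taking the supremum over $(c_j)$ at a fixed point yields $\sum_{\lambda_j\le\lambda}|w_j(t,x)|^2\le C\lambda^n$. Now use Weyl's law.

(d) Let $F$ be smooth and compactly supported in the interior of $(0,T)\times U$, and extend it by zero. For each $t$, apply the local Weyl law to $B_t^*(\theta^2F)(t,\cdot)B_t$. By dominated convergence and the invariance of the Liouville measure,
$$\int_0^T\big\langle\operatorname{Av}_\lambda|v_j|^2,F\big\rangle\,dt\longrightarrow\frac1{\operatorname{Vol}(SN)}\int_{SN}|b(\zeta)|^2\int_{\mathbb R}(\theta^2F)(t,\pi\Phi_t\zeta)\,dt\,d\zeta .$$
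By (c), this gives weak convergence. The limit is continuous in $F\in L^2$, so the formula holds for all such $F$. Substituting $\zeta=\Phi_{-s}z$ and using (3.1), we obtain (3.2). $\square$

### 3.2. Weak decay of the remainders

Let $f_j$ be the boundary value of $v_j$, and let $u_j=u_j^0+R_j$ solve (1.3) with $f=f_j$. The function $\rho_j=u_j^0-v_j$ has zero boundary and initial data, and $\Box\rho_j=-\Box v_j$. By Lemma 3.1(b) and Duhamel's formula,
$$\sup_t\|\rho_j(t)\|\to0.\tag{3.3}$$
Together with Lemma 3.1(a) and (2.4), this gives, for each $T'\ge T$,
$$\sup_j\ \sup_{0\le t\le T'}\mathbb E\big(\|u_j(t)\|^2+\|R_j(t)\|^2\big)<\infty.\tag{3.4}$$

**Lemma 3.2.** *As $\lambda\to\infty$, $\operatorname{Av}_\lambda(R_j\overline{v_j})$ tends to zero weakly in $\mathbb L$.*

*Proof.* By the Cauchy–Schwarz inequality and Lemma 3.1(c),
$$|\operatorname{Av}_\lambda(R_j\overline{v_j})|^2\le C\operatorname{Av}_\lambda|R_j|^2.\tag{3.5}$$
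By (3.4), the averages are bounded in $\mathbb L$. It therefore suffices to test them against products $\xi(\omega)\psi(t,x)$, with $\xi\in L^2(\Omega)$ and $\psi\in C^\infty([0,T]\times M)$. Since averaging preserves limits, it is enough to prove that
$$X_j:=\int_0^T\langle R_j,\psi\overline{v_j}\rangle\,dt\rightharpoonup0\quad\text{in }L^2(\Omega).$$

Put $y_j(s)=\int_s^TS(t-s)(\psi\overline{v_j})(t)\,dt$. By (2.2) and Lemma 3.1(a),
$$\sup_s\|y_j(s)\|_{H^1(M)}\le C,\qquad\sup_s\|y_j(s)\|\to0.\tag{3.6}$$
Formula (2.5) reads
$$X_j=-\int_0^T\langle qu_j,y_j\rangle\,ds-\sum_k\int_0^TH_{j,k}\,d\beta_k,\qquad H_{j,k}=\langle\sigma_ku_j,y_j\rangle .$$
The first term tends to zero in $L^2(\Omega)$ by (3.4) and (3.6). For the second term we have two bounds:
$$\sum_k|H_{j,k}|^2\le K\|u_j\|^2\|y_j\|_{H^1(M)}^2,\qquad|H_{j,k}|\le\|\sigma_k\|_{L^\infty}\|u_j\|\,\|y_j\|.$$
The first shows that $H_j=(H_{j,k})_k$ is bounded in $\ell^2\big(L^2(\Omega\times(0,T))\big)$. The second shows that each component tends to zero in norm. Thus $H_j\rightharpoonup0$.

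The Itô integral is an isometry on the predictable subspace of this Hilbert space, so it is weakly continuous. Hence $X_j\rightharpoonup0$. $\square$

## 4. Reduction to the light ray transform and the proof of uniqueness

### 4.1. Proof of Theorem 1.1

Keep the notation of Section 3 and consider the averaged measurement
$$Y_\lambda(V)=\operatorname{Av}_\lambda\big\langle(\Lambda_V-\Lambda_0)f_j,\overline{f_j}\big\rangle .$$
The functions $f_j$ lie in $C_c^\infty(\mathbb R\times\Gamma)$ and do not depend on $V$. Apply (2.6) with $v=\overline{v_j}$ and $u=v_j+\rho_j+R_j$. This gives
$$\begin{aligned}Y_\lambda(V)={}&\operatorname{Av}_\lambda\int\langle R_j,\Box\overline{v_j}\rangle\,dt+V\big(\operatorname{Av}_\lambda(\rho_j\overline{v_j})\big)\\&+V\big(\operatorname{Av}_\lambda(R_j\overline{v_j})\big)+V\big(\operatorname{Av}_\lambda|v_j|^2\big).\end{aligned}$$
We treat the four terms in order.

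1. The first tends to zero in $L^2(\Omega)$, by Lemma 3.1(b) and (3.4).
2. The second tends to zero in $L^2(\Omega)$, by (2.1), (3.3) and the analogue of (3.5) for $\rho_j$.
3. The third tends to zero weakly, by (2.1) and Lemma 3.2.
4. The fourth tends weakly to $V(\varphi_\alpha)$, by (2.1) and Lemma 3.1(d).

Therefore
$$Y_\lambda(V)\rightharpoonup V(\varphi_\alpha)\quad\text{in }L^2(\Omega).\tag{4.1}$$

As $(s_0,z_0)$ and $\alpha$ vary, the functions $\varphi_\alpha$ span a dense subspace of $L^2((0,T)\times U)$. To see this, let $F$ annihilate all of them. By (3.2) and polarization in $\alpha$, the transform $\mathcal LF$ vanishes almost everywhere near each $(s_0,z_0)$. Proposition 1.5 gives $F=0$.

The closed linear span of the data is weakly closed. By (4.1), it contains every $V(\varphi_\alpha)$. Density and (2.1) now give (i).

For (ii), we have $1_A\big(Y_\lambda(V_1)-Y_\lambda(V_2)\big)=0$. The convergence (4.1) holds for both potentials in the same space $L^2(\Omega,\mathcal F,\mathbb P)$. Hence $1_A\big(V_1(\varphi_\alpha)-V_2(\varphi_\alpha)\big)=0$, and by density
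$$1_A\big(V_1(\psi)-V_2(\psi)\big)=0,\qquad\psi\in L^2((0,T)\times U).$$
Take $\psi=1_{(0,t)}\phi$ with $t$ rational and $\phi\in L^2(U)$. By path continuity, the processes
$$Z_i^\phi(t)=\int_0^t\langle q_i,\phi\rangle\,ds+\sum_k\int_0^t\langle\sigma_{i,k},\phi\rangle\,d\beta_{i,k},\qquad i=1,2,\tag{4.2}$$
coincide on $[0,T]$, almost surely on $A$. Letting $\phi$ run through a countable dense set of test functions gives $Z_1=Z_2$ in $U$. This proves (ii).

Finally, $\mathcal LF(s,z)$ vanishes automatically unless $-\ell(z)<s<T$. If $\ell<D$, then for all the remaining rays we may take $J\subset(-D,T+D)$. $\square$

### 4.2. Proof of Corollaries 1.2 and 1.3

By Lemma 2.2 and Theorem 1.1(i), the noise in $(0,T)\times M$ is measurable with respect to the data. For the converse, every integrand in the Neumann series of Lemma 2.1, and in (2.6), is supported in $M$. By induction these integrands are adapted to the filtration of the restricted noise. So the data are measurable with respect to that noise. This proves Corollary 1.2.

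The quadratic variation of a continuous semimartingale is a limit in probability of sums of squared increments. The two processes (4.2) therefore have the same quadratic variation on $A$. This gives the first assertion of Corollary 1.3.

Suppose that the filtration and the Brownian motions are shared. Taking the covariation with $\beta_k$ gives $\langle\sigma_{1,k}-\sigma_{2,k},\phi\rangle=0$ almost everywhere on $A\times(0,T)$. The martingale part of $Z_1^\phi-Z_2^\phi$ then has zero quadratic variation on $A$, so it vanishes on $A$. Hence the drift vanishes there too. It remains to let $\phi$ run through a countable dense subset of $L^2(U)$. $\square$

## 5. Inversion of the light ray transform

We prove Proposition 1.5. Santaló's formula gives
$$\int_{\mathcal G}\int_0^{\ell(z)}|G(\gamma_z(r))|\,dr\,dm(z)\le C\|G\|_{L^1(U)} .$$
This justifies the uses of Fubini's theorem below for almost every $z$. It also shows that null sets in $U$ play no role.

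Put $F_k=\int_0^Tt^kF(t,\cdot)\,dt\in L^2(U)$. Substituting $t=s+r$, we find for almost every $z\in\mathcal G$ that
$$0=\int_{\mathbb R}s^k\,\mathcal LF(s,z)\,ds=\sum_{j=0}^k\binom kj\int_0^{\ell(z)}(-r)^{k-j}F_j(\gamma_z(r))\,dr .$$
Suppose that $F_j=0$ for all $j<k$, which is vacuous for $k=0$. Then $F_k$ integrates to zero over almost every $\gamma_z$, and admissibility gives $F_k=0$. By induction all the moments vanish. Polynomials are dense in $L^2(0,T)$, so $F=0$. $\square$

## 6. Space-time white noise and the proof of Theorem 1.4

### 6.1. The equation in null coordinates

Set $a=t-x$ and $b=t+x$. Then $\triangle=\{0<a<b<T\}$ and $dt\,dx=\frac12\,da\,db$. All functions in this section are real.

Let $\tau$ be one of the coordinates $t,a,b$. We call $X\in L^2(\Omega\times\triangle)$ *$\tau$-adapted* if, for almost every $p$, the variable $X(p)$ is measurable with respect to the noise in $\{\tau<\tau(p)\}$. Such a field has an Itô–Walsh integral with $\tau$ as the time variable [Wa].

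This integral equals the Skorokhod integral $\delta(X)$. Indeed, the two agree on elementary fields, and $\delta$ is closed [Nu, Section 1.3]. Consequently, if $X$ is adapted to several of the three coordinates, the corresponding integrals coincide.

For adapted $X$ put
$$I(X)=-\tfrac12V(X)=-\tfrac12\int_\triangle qX\,dt\,dx-\tfrac12\,\delta(\sigma X).$$
Then
$$\mathbb E|I(X)|^2\le C\,\mathbb E\int_\triangle|X|^2\,da\,db.\tag{6.1}$$

By the method of images, the retarded Dirichlet Green function at $(a,b)$ is one half of the indicator of $\{a'<a<b'<b\}$. For a boundary value supported in $(0,T)$, problem (1.3) therefore reads
$$u(a,b)=f(a)+I\big(u\,1_{(0,a)\times(a,b)}\big),\qquad0<a\le b\le T.\tag{6.2}$$
Using the free wave $v=h(t+x)$ in Green's formula (2.6), we find that the data are
$$\langle(\Lambda_V-\Lambda_0)f,h\rangle=-2I\big(h(b)\,u\big).\tag{6.3}$$

We shall solve (6.2) for any $a$-adapted random $f\in L^2(\Omega\times(0,T))$. Denote the integral term by $\mathcal Ku$. By (6.1),
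$$\mathbb E|\mathcal Ku(a,b)|^2\le C\int_0^a\!\int_{a'}^T\mathbb E|u(a',b')|^2\,db'\,da'.$$
This is a Volterra estimate in $a$. The Neumann series gives a unique $a$-adapted solution $u^f$, and
$$\sup_{a,b}\mathbb E|u^f(a,b)-f(a)|^2\le C\,\mathbb E\|f\|_{L^2(0,T)}^2.\tag{6.4}$$
By (6.1), the field $u^f-f$ is mean-square continuous on $\overline\triangle$. In particular, its restrictions to lines are well defined.

Suppose now that $f$ is deterministic. By induction, each term of the series at $(a,b)$ depends only on the noise in $\{a'<a,\ b'<b\}$. Hence $u^f$ is adapted to all three coordinates, and it is the usual Itô solution.

For $0<r<T$, let $u_r$ be the solution with $f=1_{(r,T)}$. It vanishes for $a\le r$. By (6.1) and (6.4),
$$\mathbb E|u_r(a,b)-1|^2\le C(a-r),\qquad a>r.\tag{6.5}$$

### 6.2. Completeness on null segments

**Lemma 6.1.** *Fix $0<s<c<T$. Almost surely, the functions $u_r(\cdot,c)$ with $r\in\mathbb Q\cap(s,c)$ span a dense subspace of $L^2(s,c)$.*

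*Proof.* Let $G\in L^2(s,c)$ be deterministic. The same Volterra estimate gives an $a$-adapted solution of
$$y(a,b)=G(a)-I\big(y\,1_{(s,a)\times(b,c)}\big),\qquad s<a\le b\le c.$$
Set $y=0$ for $a\le s$. Put $f(a)=y(a,a)$ on $(s,c)$, and $f=0$ elsewhere. Then $f$ is $a$-adapted and square integrable. Subtracting the equations at $(a,b)$ and $(a,a)$ gives
$$y(a,b)-f(a)=I\big(y\,1_{(s,a)\times(a,b)}\big).$$
Thus $y$ solves (6.2) in $\{b\le c\}$. By uniqueness in that triangle, $u^f(\cdot,c)=y(\cdot,c)=G$.

Approximate $f$ in $L^2(\Omega\times(0,c))$ by adapted step processes
$$f_m=\sum_i\xi_{m,i}\,1_{(r_{m,i},T)},\qquad r_{m,i}\in\mathbb Q\cap(s,c).$$
Here each $\xi_{m,i}$ is bounded and measurable with respect to the noise in $\{a<r_{m,i}\}$. Such a factor can be taken inside an Itô integral in the variable $a$ whose integrand is supported in $\{a>r_{m,i}\}$. Therefore
$$u^{f_m}=\sum_i\xi_{m,i}\,u_{r_{m,i}}.$$
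By (6.4), applied in the triangle $\{b\le c\}$, we have $u^{f_m}(\cdot,c)\to G$ in $L^2(\Omega\times(s,c))$. A subsequence converges in $L^2(s,c)$ almost surely. So $G$ almost surely lies in the closed span. Apply this to a countable dense set of functions $G$. $\square$

### 6.3. Reconstruction

Call a random variable *observable* if it is obtained from the data (6.3) by repeatedly applying Borel functions and taking limits in probability, with operations that do not depend on $q$ or $\sigma$. Observable variables are measurable with respect to the completed $\sigma$-algebra of the data. If the data of two potentials agree on an event, then so do the corresponding observable variables, almost surely. We show that $V(\psi)$ is observable.

*Step 1: the Gram matrix.* Let $f\to1_{(r,T)}$ in $L^2$, and let $h\to1_{(0,c)}$ boundedly and almost everywhere. By (6.1), (6.3) and (6.4), the variable
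$$N_r(c)=I\big(u_r\,1_{\{b<c\}}\big)$$
is observable. Since $u_r$ is $b$-adapted, $c\mapsto N_r(c)$ is a continuous semimartingale. Its quadratic covariations are
$$[N_r,N_{r'}](c)=\frac18\int_0^cC_b(r,r')\,db,\qquad C_b(r,r')=\int_0^b(\sigma^2u_ru_{r'})(a,b)\,da .$$
They are limits in probability of sums of products of increments, so they are observable. The map $b\mapsto C_b(r,r')$ is continuous with values in $L^1(\Omega)$. Taking difference quotients in $c$ shows that each $C_b(r,r')$ is observable.

*Step 2: the waves in the interior.* Fix $0<s<b<T$, and enumerate $\mathbb Q\cap(s,b)$ as $r_1,r_2,\dots$. We work in $L^2\big((0,b),\sigma^2(a,b)\,da\big)$. By Lemma 6.1, the orthogonal projections onto the span of $u_{r_1}(\cdot,b),\dots,u_{r_m}(\cdot,b)$ converge strongly, almost surely, to multiplication by $1_{(s,b)}$.

Let $G_m^+$ be the Moore–Penrose inverse of the matrix $\big(C_b(r_i,r_j)\big)_{i,j\le m}$. It is a Borel function of that matrix. Almost surely,
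$$\int_s^b(\sigma^2u_ru_{r'})(a,b)\,da=\lim_{m\to\infty}\sum_{i,j\le m}C_b(r,r_i)\,(G_m^+)_{ij}\,C_b(r_j,r').$$
So the left side is observable. For $s>\max(r,r')$ we may differentiate it in $s$, in $L^1(\Omega)$. This shows that $(\sigma^2u_ru_{r'})(s,b)$ is observable.

By (6.5), letting $r'\uparrow s$ yields $(\sigma^2u_r)(s,b)$. Letting also $r\uparrow s$ yields $\sigma^2(s,b)>0$. Their quotient $u_r(s,b)$ is therefore observable whenever $0<r<s<b<T$.

*Step 3: the potential.* Let $Q=(a_1,a_2)\times(b_1,b_2)$ with $0<a_1<a_2<b_1<b_2<T$. Take a partition $a_1=p_0<\dots<p_m=a_2$ of mesh $\varepsilon$. By (6.2),
$$\sum_{i=0}^{m-1}\big(u_{p_i}(p_{i+1},b_2)-u_{p_i}(p_{i+1},b_1)\big)=I\Big(\sum_{i=0}^{m-1}u_{p_i}\,1_{(p_i,p_{i+1})\times(b_1,b_2)}\Big).$$
The left side is observable by Step 2. By (6.1) and (6.5), the right side differs from $I(1_Q)$ by $O(\varepsilon^{1/2})$ in $L^2(\Omega)$. Hence $V(1_Q)$ is observable. The indicators of these rectangles span a dense subspace of $L^2(\triangle)$, so $V(\psi)$ is observable for every $\psi\in L^2(\triangle)$.

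Conversely, (6.2) and (6.3) show that the data are measurable with respect to the white noise in $\triangle$. Since $q$ and $\sigma$ are deterministic and $\sigma>0$, this noise generates the same $\sigma$-algebra as the variables $V(\psi)$. This completes the proof of Theorem 1.4. $\square$
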